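# A short proof of the Meljanac–Škoda twist theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meljanac and Škoda proved that two explicit products of exponentials twist the completed Weyl algebra into the Heisenberg double of $U(\mathfrak g)$. We give a short proof. Each product is an invertible operator $T$ on $S(\mathfrak g)\otimes S(\mathfrak g)$, and evaluation on powers shows that $m_0T=m_\star$, where $m_0$ and $m_\star$ are the multiplications of $S(\mathfrak g)$ and $U(\mathfrak g)$. Every assertion of the theorem follows from this identity.

## 1. Previous results and what is new

Xu [Xu] defined twists of bialgebroids and showed that star products give twists of $\hbar$-adic differential operators. Meljanac, Škoda and Stojić [MSS] constructed the completed bialgebroid structure on the Heisenberg double $H_{\mathfrak g}$. Meljanac and Škoda [MS, Theorem 5.11 and Corollary 5.12] then proved the theorem stated in Section 2.

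Their proof starts from a nested-commutator formula for the coproduct [MS07] and a symmetry of the Baker–Campbell–Hausdorff (BCH) series. It conjugates the generators by each of the two twists, compares two right ideals, and extends the result from generators to the whole algebra. The cocycle identity then comes from a nondegeneracy theorem of [MSS]. Further calculations give the counit, base product, source and target.

I know of no other complete proof, and the later review [MSK] refers to [MS] for the cocycle identity. A related approach computes twists on plane waves by normal ordering [JMS, MSt, MSK]. In that setting, [JMS] announced that associativity of the star product implies the cocycle identity modulo a right ideal.

**What is new is the proof.** In [MS], the identity $m_0T=m_\star$ is obtained near the end, using the cocycle identity. We prove it first and directly (Lemma 2). We then read it in a completed version of Lu's endomorphism bialgebroid [Lu, Example 3.4]. There the twist *is* the bilinear map $m_\star$, and Xu's comparison map between the two tensor products is the identity.

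The proof uses no BCH series, no expansion of the coproduct, and no conjugation of generators. Beyond elementary algebra it assumes only the Poincaré–Birkhoff–Witt (PBW) theorem, and it takes only definitions from [MS], [MSS] and [Xu]. Lemmas 1, 3 and 4 are known background, which [MS] imports. We include short proofs of them, with the completions.

## 2. Definitions and statement

Let $\mathbf k$ be a field of characteristic zero. Let $\mathfrak g$ be a Lie algebra with basis $x_1,\dots,x_n$ and structure constants $C^\lambda_{\mu\nu}$. Repeated indices and Sweedler indices are summed.

Put $V=S(\mathfrak g)=\mathbf k[x_1,\dots,x_n]$, with multiplication $m_0$. By PBW, symmetrization identifies $V$ with $U(\mathfrak g)$. This gives $V$ a second associative product $m_\star(f\otimes g)=f\star g$ with the same unit. By polarization and the definition of symmetrization,

$$\text{the powers } v^d\ (v\in\mathfrak g,\ d\ge0)\text{ span }V,\qquad v^{\star d}=v^d. \tag{1}$$

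The ring $R=\mathbf k[[\partial^1,\dots,\partial^n]]$ acts on $V$ by $\partial^\mu=\partial/\partial x_\mu$. The pairing $\langle P,f\rangle=(Pf)(0)$ identifies $R$ with $V^*$. Define matrices over $R$ by

$$\mathcal C^\lambda_\mu=C^\lambda_{\mu\nu}\partial^\nu,\qquad \phi=\frac{-\mathcal C}{e^{-\mathcal C}-1},\qquad \tilde\phi=\frac{\mathcal C}{e^{\mathcal C}-1}=\phi\, e^{-\mathcal C},$$

and put $\hat x_\mu=x_\lambda\phi^\lambda_\mu$ and $\hat y_\mu=x_\lambda\tilde\phi^\lambda_\mu$.

**The two bialgebroids** [MSS, MS]. The Heisenberg double is the smash product $H_{\mathfrak g}=U(\mathfrak g)\sharp R$, with cross relations

$$[1\sharp P,\;x_\mu\sharp 1]=1\sharp\,\phi^\lambda_\mu\frac{\partial P}{\partial(\partial^\lambda)}. \tag{2}$$

Its source, target, counit and coproduct over the base $U(\mathfrak g)$ are

$$\alpha(u)=u\sharp1,\qquad \beta(x_\mu)=x_\lambda\sharp(e^{-\mathcal C})^\lambda_\mu,\qquad \epsilon(u\sharp P)=P(0)u,$$

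$$\Delta(u\sharp P)=(u\sharp P_{(1)})\otimes(1\sharp P_{(2)}).$$

Here $\beta$ is antimultiplicative, and $P_{(1)}\otimes P_{(2)}\in R\hat\otimes R$ is defined by

$$\langle P_{(1)},f\rangle\langle P_{(2)},g\rangle=\langle P,f\star g\rangle .$$

For the zero bracket, this construction gives the completed Weyl algebra $\hat A_n=S(\mathfrak g)\sharp R$ over the base $S(\mathfrak g)$. We denote its structure maps by $\alpha_0=\beta_0$, $\epsilon_0$ and $\Delta_0$.

**Completions.** Let $H$ be either bialgebroid and $A$ its base. With $J$ the maximal ideal of $R$, put

$$H^{\hat\otimes r}=\varprojlim_d\,(H/HJ^{d+1})^{\otimes r}.$$

The *balancing elements* are $\beta(a)\otimes1-1\otimes\alpha(a)$, for $a\in A$, placed in two adjacent factors. Let $I^{(r)}$ be the closure of the right ideal they generate. The completed tensor power over $A$ is $H^{\hat\otimes_A r}=H^{\hat\otimes r}/I^{(r)}$, and $\Delta$ takes values in $H\hat\otimes_AH$. We write $[X]$ for the class of $X$.

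**Twists** [Xu]. An element $F=F^{(1)}\otimes F^{(2)}$ of $\hat A_n\hat\otimes_{S(\mathfrak g)}\hat A_n$ is a *counital Drinfeld twist* if

$$\big((\Delta_0\otimes\mathrm{id})F\big)(F\otimes1)=\big((\mathrm{id}\otimes\Delta_0)F\big)(1\otimes F), \tag{3}$$

$$(\epsilon_0\otimes\mathrm{id})F=1=(\mathrm{id}\otimes\epsilon_0)F. \tag{4}$$

Products are computed on representatives. The twisted base $A_F$ is $V$ with product $(F^{(1)}a)(F^{(2)}b)$, where differential operators act on polynomials as usual. The twisted source and target are

$$\alpha_F(a)=\alpha_0(F^{(1)}a)F^{(2)},\qquad \beta_F(a)=\beta_0(F^{(2)}a)F^{(1)}.$$

The twist is *invertible* if left multiplication by $F$ is a bijection

$$F^\sharp:\hat A_n\hat\otimes_{A_F}\hat A_n\longrightarrow\hat A_n\hat\otimes_{S(\mathfrak g)}\hat A_n .$$

The twisted bialgebroid then has counit $\epsilon_0$ and coproduct $\Delta_F(h)=(F^\sharp)^{-1}(\Delta_0(h)F)$.

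**Theorem** (Meljanac–Škoda). *Let $\mathcal F_l,\mathcal F_r\in\hat A_n\hat\otimes_{S(\mathfrak g)}\hat A_n$ be the classes of*

$$T_l=\exp(-\partial^\nu\otimes x_\nu)\exp(\partial^\mu\otimes\hat x_\mu),\qquad T_r=\exp(-x_\nu\otimes\partial^\nu)\exp(\hat y_\mu\otimes\partial^\mu).$$

*Then $\mathcal F_l=\mathcal F_r$, and this element is an invertible counital Drinfeld twist. The twisted base algebra is $U(\mathfrak g)$. The realization $x_\mu\sharp1\mapsto\hat x_\mu$, $1\sharp P\mapsto P$ is an isomorphism of topological $U(\mathfrak g)$-bialgebroids from $H_{\mathfrak g}$ onto the twisted bialgebroid.*

## 3. The operator identity

The first lemma is classical [Be, Gu, DMSS]. It restates the formula for the derivative of the exponential.

**Lemma 1.** *For $f\in V$, we have $\hat x_\mu f=x_\mu\star f$ and $\hat y_\mu f=f\star x_\mu$.*

*Proof.* Work in $V[[t]]$. Take $v=v^\nu x_\nu\in t\mathfrak g$ and $w\in\mathfrak g[[t]]$, and put $D=\operatorname{ad}v$. Polarizing (1) gives $(d+1)\,wv^d=\sum_{i+j=d}v^i\star w\star v^j$. Since $\int_0^1s^i(1-s)^j\,ds=i!\,j!/(i+j+1)!$, termwise integration gives

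$$we^v=\int_0^1e^{sv}\star w\star e^{(1-s)v}\,ds=\Big(\frac{e^D-1}{D}w\Big)\star e^v=e^v\star\Big(\frac{1-e^{-D}}{D}w\Big).$$

Now $\partial^\nu e^v=v^\nu e^v$, and $C^\lambda_{\mu\nu}v^\nu$ is the matrix of $-D$. Therefore

$$\hat x_\mu e^v=\Big(\frac{D}{e^D-1}x_\mu\Big)e^v=x_\mu\star e^v,\qquad \hat y_\mu e^v=\Big(\frac{D}{1-e^{-D}}x_\mu\Big)e^v=e^v\star x_\mu .$$

Compare coefficients of $t^d$ and use (1). ∎

**Lemma 2.** *$T_l$ and $T_r$ are invertible operators on $V\otimes V$, and*

$$m_0T_l=m_\star=m_0T_r. \tag{5}$$

*Proof.* Each of the four exponents lowers the degree in one tensor factor. So each is locally nilpotent, and its exponential is well defined and invertible.

Put $N=\partial^\mu\otimes\hat x_\mu$ and $N_0=\partial^\mu\otimes x_\mu$, and let $p(f\otimes g)=f(0)g$. For $v\in\mathfrak g$, Lemma 1 gives

$$N(v^d\otimes g)=d\,v^{d-1}\otimes(v\star g).$$

In $e^N(v^d\otimes g)$, only the term $N^d/d!$ survives $p$. Hence

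$$p\,e^N(v^d\otimes g)=v^{\star d}\star g=v^d\star g .$$

By (1), $p\,e^N=m_\star$. The same identity for the zero bracket is $p\,e^{N_0}=m_0$. Thus

$$m_0T_l=p\,e^{N_0}e^{-N_0}e^N=m_\star .$$

For $T_r$, put $q(g\otimes f)=f(0)g$. Since $\hat y_\mu$ is right multiplication, the same argument gives $q\exp(\hat y_\mu\otimes\partial^\mu)=m_\star$ and $q\exp(x_\mu\otimes\partial^\mu)=m_0$. So $m_0T_r=m_\star$. ∎

The operator $e^N$ is the familiar map $f\otimes g\mapsto f_{(1)}\otimes(f_{(2)}\star g)$ given by the canonical element of a Heisenberg double; compare [Ka].

## 4. The bialgebroids as algebras of operators

We give spaces of linear maps the topology of pointwise convergence, with discrete target. Composition is continuous in this topology.

Let $V_{\le d}$ be the space of polynomials of degree at most $d$. Every linear map $V_{\le d}\to V$ has a unique expression $\sum_{|K|\le d}a_K\partial^K$ with $a_K\in V$: evaluate on monomials in order of increasing degree and solve for the $a_K$. Hence

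$$\hat A_n/\hat A_nJ^{d+1}=\operatorname{Hom}(V_{\le d},V).$$

In particular, $\hat A_n$ acts faithfully on $V$. Since $V_{\le d}$ is finite-dimensional, taking tensor powers and inverse limits gives

$$\hat A_n^{\hat\otimes r}=\operatorname{End}(V^{\otimes r}). \tag{6}$$

So the exponential series in the theorem converge in $\hat A_n\hat\otimes\hat A_n$ to the operators of Lemma 2.

The next lemma is the usual representation of the Heisenberg double on $U(\mathfrak g)$; compare [MSS].

**Lemma 3.** *The realization is an isomorphism of topological algebras $H_{\mathfrak g}\to\hat A_n$. Under this identification, for $a,f\in V$ and $h\in H_{\mathfrak g}$,*

$$\alpha(a)f=a\star f,\qquad\beta(a)f=f\star a,\qquad\epsilon(h)=h(1),\qquad m_\star\circ\Delta(h)=h\circ m_\star . \tag{7}$$

*The same formulas hold for $\alpha_0,\beta_0,\epsilon_0,\Delta_0$ with the product $m_0$.*

*Proof.* Let $u\sharp P$ act on $V$ by $f\mapsto u\star Pf$. By Lemma 1, $x_\mu\sharp1$ acts as $\hat x_\mu$. The Weyl relation $[P,x_\lambda]=\partial P/\partial(\partial^\lambda)$ shows that (2) is respected. So this action is the realization, and it is a homomorphism into $\hat A_n$.

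Filter both algebras by degree in $x$. Both associated graded algebras are $R[x_1,\dots,x_n]$, and the induced map is the substitution $x_\mu\mapsto x_\lambda\phi^\lambda_\mu$. The matrix $\phi$ has constant term $1$, so this substitution is invertible and the realization is bijective. It is right $R$-linear, so it also identifies the quotients by $J^{d+1}$, and hence the topologies.

The formulas for $\alpha$ and $\epsilon$ are immediate. The element $\beta(x_\mu)$ acts as $x_\lambda(\phi e^{-\mathcal C})^\lambda_\mu=\hat y_\mu$, so Lemma 1 gives the formula for $\beta$. In particular, $m_\star$ annihilates $I^{(2)}$, and $m_\star\circ\Delta(h)$ is well defined.

The usual Hopf algebra coproducts of $S(\mathfrak g)$ and $U(\mathfrak g)$ agree on $V$, because both send $v^d$ to $\sum_i\binom di v^i\otimes v^{d-i}$. So this coproduct $f\mapsto f_{(1)}\otimes f_{(2)}$ is multiplicative for $\star$. Taylor's formula gives $Pf=\langle P,f_{(1)}\rangle f_{(2)}$. Therefore

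$$P(f\star g)=\langle P,f_{(1)}\star g_{(1)}\rangle\,f_{(2)}\star g_{(2)}=(P_{(1)}f)\star(P_{(2)}g).$$

Left $\star$-multiplication by $u$ gives the last formula of (7) for $h=u\sharp P$. The final assertion is the case of the zero bracket. ∎

Let $H$ again be either bialgebroid. Write $m$ for the product of its base $A$, and $m^{(r)}:V^{\otimes r}\to V$ for the iterated product. The next lemma is due to Lu for finite-dimensional algebras [Lu, Lemma 3.5]. Its injectivity statement corresponds to the nondegeneracy theorem of [MSS].

**Lemma 4.** *The map $[X]\mapsto m^{(r)}\circ X$ is a topological isomorphism*

$$H^{\hat\otimes_Ar}\cong\operatorname{Hom}(V^{\otimes r},V).$$

*Proof.* By (6) and Lemma 3, $H^{\hat\otimes r}=\operatorname{End}(V^{\otimes r})$. The map $X\mapsto m^{(r)}X$ is continuous and has the continuous section $B\mapsto B(\cdot)\otimes1\otimes\cdots\otimes1$. It remains to show that its kernel is $I^{(r)}$.

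By (7) and the isomorphism $A\otimes_A\cdots\otimes_AA\cong A$, the images of the balancing elements span $\ker m^{(r)}$. So $m^{(r)}$ annihilates $I^{(r)}$.

Conversely, suppose $m^{(r)}X=0$. Then $X$ is the limit of the operators $X\pi_d$, where $\pi_d$ is the graded projection onto $V_{\le d}^{\otimes r}$. Each $X\pi_d$ has finite rank and takes values in $\ker m^{(r)}$. It is therefore a finite sum of operators $z\mapsto G(\ell(z)w)$, with $G$ a balancing element, $\ell$ a linear form and $w\in V^{\otimes r}$. These operators are right multiples of $G$. Since $I^{(r)}$ is closed, it contains $X$. ∎

From now on we regard elements of $H^{\hat\otimes_Ar}$ as multilinear maps. Right multiplication by an element of $H^{\hat\otimes r}$ becomes composition, and (7) says $\Delta(h)=h\circ m$. For $B\in H\hat\otimes_AH$ we have

$$(\Delta\otimes\mathrm{id})B=B\circ(m\otimes\mathrm{id}),\qquad(\mathrm{id}\otimes\Delta)B=B\circ(\mathrm{id}\otimes m), \tag{8}$$

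$$\alpha(B^{(1)}a)B^{(2)}=B(a\otimes\cdot\,),\qquad\beta(B^{(2)}a)B^{(1)}=B(\,\cdot\otimes a). \tag{9}$$

Indeed, $[h\otimes h']$ is the map $f\otimes g\mapsto m(hf\otimes h'g)$, and for this element the formulas restate (7). The right-hand sides are linear and continuous in $B$, so they give the unique continuous extensions of these operations to the completion.

## 5. Proof of the theorem

Let $T$ be $T_l$ or $T_r$, and let $F$ be its class. By Lemma 4 and (5),

$$F=m_0T=m_\star .$$

In particular, $\mathcal F_l=\mathcal F_r$.

**Cocycle identity.** By (8) and (5), the two sides of (3) are

$$m_\star(m_0\otimes\mathrm{id})(T\otimes\mathrm{id})=m_\star(m_\star\otimes\mathrm{id}),$$

$$m_\star(\mathrm{id}\otimes m_0)(\mathrm{id}\otimes T)=m_\star(\mathrm{id}\otimes m_\star).$$

They are equal because $\star$ is associative. Only $m_0T$ enters, so the choice of representative does not matter.

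**Base, source and target.** The twisted product is $F(a\otimes b)=a\star b$, so $A_F=U(\mathfrak g)$. By (9), $\alpha_F(a)$ and $\beta_F(a)$ are left and right $\star$-multiplication by $a$. By (7), $\alpha_F=\alpha$ and $\beta_F=\beta$. In particular, the twisted tensor product is $H_{\mathfrak g}\hat\otimes_{U(\mathfrak g)}H_{\mathfrak g}$.

**Counit.** By (7), $\epsilon_0(h)=h(1)=\epsilon(h)$. The two outer expressions in (4) are therefore $\alpha_F(1)=1$ and $\beta_F(1)=1$.

**Invertibility.** The map $F^\sharp$ sends the class of $X$ over $U(\mathfrak g)$ to the class of $TX$ over $S(\mathfrak g)$. By Lemma 4, these classes are $m_\star X$ and $m_0TX=m_\star X$. So $F^\sharp$ is the identity of $\operatorname{Hom}(V\otimes V,V)$. It is thus well defined and bijective, and its inverse is induced by left multiplication by $T^{-1}$.

**Coproduct.** For every $h$,

$$\Delta_F(h)=(F^\sharp)^{-1}\big(\Delta_0(h)F\big)=h\,m_0T=h\,m_\star=\Delta(h).$$

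The topological algebra isomorphism of Lemma 3 therefore preserves all the structure maps. This proves the theorem. ∎

**Remark 1.** The bialgebroid axioms need not be quoted from [MSS] or [Xu], since they follow from $\Delta(h)=hm$ and $\epsilon(h)=h(1)$. Both maps are bimodule maps by (7). Coassociativity and the counit laws follow from (8) and from (9) at $a=1$. The expression $\epsilon(h\alpha(a))=h(a)$ is an action. The Takeuchi condition is $hmG=0$ for balancing elements $G$. Finally, if $X$ represents $\Delta(h')$, then $\Delta(h)X=hmX=hh'm=\Delta(hh')$.

**Remark 2.** One may also complete the total algebra, allowing infinite sums $\sum_Ka_K\partial^K$ with $\deg a_K$ unbounded. By (6), this completion is $\operatorname{End}V$. The maps $h\mapsto hm$ and $h\mapsto h(1)$ are the continuous extensions of $\Delta$ and $\epsilon$, and Section 5 applies word for word. The theorem therefore holds under either convention.
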